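\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand\nat{{\rm($\natural$)}}

\begin{document}

\title[Hopf domains of GK-dimension two]
{Hopf domains of GK-dimension two\\ with a grouplike or primitive element}
\author{Claude}
\date{Autonomous unpublished manuscript}

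\begin{abstract}
We classify the affine Hopf algebra domains of Gelfand-Kirillov dimension two
that contain a grouplike element other than $1$ or a nonzero primitive element,
over an algebraically closed field of characteristic zero. All of them are
pointed, and no new examples occur. This proves a conjecture of Wang, Zhang and
Zhuang and answers a question of Brown and Zhang.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A \emph{Hopf
domain} is a Hopf algebra over $k$ without zero divisors. Goodearl and Zhang
\cite{GZ} determined the affine Hopf domains $H$ of Gelfand-Kirillov dimension
(GK-dimension) two that satisfy
\[
\text{\nat}:\qquad \Ext^1_H(k,k)\neq 0 .
\]
Wang, Zhang and Zhuang \cite{WZZ} then found a family
$B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ in which \nat\ can fail. We call a Hopf
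algebra \emph{listed} if it occurs in the classification of \cite{GZ} or in this
family. The list is recalled in Section \ref{sec1}.

The main theorem of \cite{WZZ} says that an affine Hopf domain $H$ of
GK-dimension two is listed under two assumptions. The first is that $H$ is
generated by grouplike and skew primitive elements. The second, called
$\Omega'$, excludes certain Hopf subalgebras attached to fifth and seventh roots
of unity. It is conjectured there that pointedness alone suffices, and this is
known when $H$ is not PI \cite{WZZ2}. Whether a non-pointed example exists has
remained open; see \cite[Section 2]{BZ} and \cite{BC}. We remove $\Omega'$, and
we replace the first assumption by the existence of a single element.

\begin{theorem}\label{thm0.1}
Let $H$ be an affine Hopf domain of GK-dimension two that contains a grouplike
element other than $1$ or a nonzero primitive element. Then $H$ is pointed and
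listed. In particular, if $\Ext^1_H(k,k)=0$, then
$H\cong B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ with the $\alpha_i$ not all equal.
\end{theorem}

Every listed algebra satisfies the hypothesis, which says that $H$ has a Hopf
subalgebra $k[t^{\pm1}]$ or $k[t]$. It is thus dual to \nat, which says that $H$
has such a Hopf quotient \cite[Theorem 3.9]{GZ}.

\begin{corollary}\label{cor0.2}
Let $H$ be an affine Hopf domain of GK-dimension two.
\begin{enumerate}
\item[(a)] If $H$ is pointed, then $H$ is listed.
\item[(b)] If $H$ has a commutative Hopf subalgebra other than $k$, then $H$ is
listed. This applies whenever $H$ is commutative-by-finite in the sense of
\cite{BC}.
\item[(c)] There is no grouplike $g\in H$ and no skew primitive $y\in H$ for
which $H/(g-1)$ or $H/(y)$ is one of the Hopf algebras $D(m,d,\xi)$ of
\cite{WLD}.
\end{enumerate}
\end{corollary}

Part (a) is the conjecture of \cite{WZZ}, and part (c) answers
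\cite[Question 1.18]{BZ} in the negative. We do not prove that \emph{every}
affine Hopf domain of GK-dimension two is listed. The case that remains is stated
in Question \ref{que6.3}.

Section \ref{sec2} treats pointed Hopf algebras, without using any classification
of Nichols algebras. Sections \ref{sec3}--\ref{sec6} prove pointedness by a
quantum version of the Lie-Kolchin argument. We filter $H$ by a ``height'' on its
simple comodules, extract a matrix algebra $E$ on which $H$ coacts, and show that
twisting by $E$ makes $H$ pointed. The twist is then shown to be harmless. As in
\cite{GZ,WZZ}, Tsen's theorem is used throughout.

All algebras and tensor products are over $k$. We follow \cite{Mo} for Hopf
algebras and \cite{KL,MR} for GK-dimension and PI rings.

\section{Review and preliminaries}\label{sec1}

\subsection{The list}
An element $y$ is \emph{skew primitive of weight $g$} if $g$ is grouplike and
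$\Delta(y)=y\otimes1+g\otimes y$. It is \emph{trivial} if $y\in k(g-1)$. In the
following examples $x$ is grouplike.

\begin{example}\label{ex1.1}
(a) The Hopf algebra $A(n,q)$ is $k\langle x^{\pm1},y\mid xy=qyx\rangle$, with
$y$ skew primitive of weight $x^n$.

(b) Take $s\ge2$ and pairwise coprime positive integers $p_0,\dots,p_s$ with
$1<p_1<\dots<p_s$. Let $n$ be a positive multiple of $p_0$. Put
$m=p_1\cdots p_s$ and $m_i=m/p_i$, and let $q$ be a root of unity of order
$mn/p_0$. The Hopf algebra $B(n,p_0,\dots,p_s,q)$ has generators
$x^{\pm1},y_1,\dots,y_s$ and relations
\[
xy_i=q^{m_i}y_ix,\qquad y_iy_j=y_jy_i,\qquad y_i^{p_i}=y_j^{p_j},
\]
with $y_i$ skew primitive of weight $x^{nm_i}$. Here $q^{nm_im_j}=1$ for
$i\ne j$, and $q^{nm_i^2}$ has order $p_i$ \cite[Construction 1.2]{GZ}.

(c) If $p_0=n$, the last relations in (b) can be deformed to
\[
y_j^{p_j}=y_i^{p_i}+(\alpha_j-\alpha_i)(x^{nm}-1),\qquad \alpha_i\in k.
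\]
Up to replacing $q$ by $q^{-1}$, the result is
$B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$. It is a Hopf domain of GK-dimension two,
and it satisfies \nat\ exactly when the $\alpha_i$ are all equal
\cite[Section 2]{WZZ}.

(d) For $n\geq2$, the Hopf algebra $C(n)$ is $k[x^{\pm1}][y;(x^n-x)\frac d{dx}]$,
with $\Delta(y)=y\otimes x^{n-1}+1\otimes y$.
\end{example}

\begin{theorem}[{\cite[Theorem 0.1]{GZ}}]\label{thm1.2}
The affine Hopf domains of GK-dimension two satisfying \nat\ are the group
algebras of $\ZZ^2$ and $\ZZ\rtimes\ZZ$, the enveloping algebras of the two
$2$-dimensional Lie algebras, and the algebras $A(n,q)$ with $n\geq0$,
$B(n,p_0,\dots,p_s,q)$ and $C(n)$.
\end{theorem}

\subsection{Facts about GK-dimension}
We use the following standard results.
\begin{enumerate}
\item[(F1)] A domain $B$ of finite GK-dimension has a quotient division ring
$Q(B)$. A Hopf domain of finite GK-dimension has bijective antipode
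\cite[Theorem A]{Sk}. The tensor product of a domain and a commutative domain is
a domain.
\item[(F2)] An affine algebra of GK-dimension less than two has at most linear
growth \cite[Theorem 2.5]{KL}. It is PI, and some finite product of its minimal
primes is zero. If it is prime, it is finite over its center \cite{SSW,SW}.
\item[(F3)] By Tsen's theorem, a prime PI algebra of GK-dimension at most one has
quotient ring $M_d(K)$ with $K$ a field. A domain of GK-dimension less than two is
commutative \cite[Lemma 4.5]{GZ}. A Hopf domain of GK-dimension less than two is
pointed \cite[Proposition 2.1]{GZ}.
\item[(F4)] Factoring out an ideal that contains a regular element lowers the
GK-dimension by at least one \cite[Proposition 3.15]{KL}.
\item[(F5)] An affine domain of GK-dimension at most two with a non-scalar central
element is PI \cite{SmZ}.
\end{enumerate}

\subsection{Comodules}
Unless we say otherwise, comodules are right comodules, with coaction
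$\rho(v)=v_0\otimes v_1$. An ideal is \emph{costable} if it is a subcomodule. A
\emph{factor} of a comodule is a simple subquotient.

A finite dimensional comodule $X$ has a coefficient coalgebra $C_X\subseteq H$ and
a character $\chi_X\in C_X$. It has duals $X^*$ and ${}^*X$, with colinear
evaluations $X^*\otimes X\to k$ and $X\otimes{}^*X\to k$. The algebra
$\End(X)=X\otimes X^*$ is a comodule algebra. Let $K_0(H)$ be the Grothendieck
ring of finite dimensional comodules. Characters embed $K_0(H)\otimes k$ in $H$,
so $K_0(H)$ is a domain if $H$ is.

A \emph{degree function} on a domain $B$ is a map $\deg:B\setminus\{0\}\to\QQ$
that vanishes on $k^\times$ and satisfies $\deg(ab)=\deg a+\deg b$ and
$\deg(a+b)\le\max(\deg a,\deg b)$. The next lemma is the usual way of making a
valuation invariant under a connected group; compare \cite{Kn}.

\begin{lemma}\label{lem1.3}
Let $B$ be an $H$-comodule algebra with a degree function such that
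$\gr B\otimes H$ is a domain. Filter $B\otimes H$ by its first factor and put
$\nu(b)=\deg\rho(b)$. Then $\nu$ is a degree function, $\nu\ge\deg$, and the sets
$\{\nu\le c\}$ are subcomodules.
\end{lemma}

\begin{proof}
The function $\nu$ is multiplicative because $\gr(B\otimes H)=\gr B\otimes H$ is a
domain. The set $\{\nu\le c\}$ is the largest subcomodule contained in
$\{\deg\le c\}$.
\end{proof}

\section{The pointed case}\label{sec2}

\begin{theorem}\label{thm2.1}
Every affine pointed Hopf domain $H$ of GK-dimension two is listed.
\end{theorem}

By \cite[Theorems 1.7, 1.9 and Lemma 1.10]{WZZ} we may assume that the group of
grouplikes is infinite cyclic, with generator $x$. Then
\cite[Lemma 3.3, Theorem 3.9 and its proof]{WZZ} give two facts. The skew
primitive elements span a finite dimensional space modulo $k[x^{\pm1}]$. Moreover
there is an integer $M$ such that, if $x^n$ is the weight of a nontrivial skew
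primitive element, then $M=np$ for some $p\ge1$. Replacing $x$ by $x^{-1}$ if
necessary, we assume $M\ge0$.

Fix a coalgebra projection $\pi:H\to k[x^{\pm1}]$ \cite[Theorem 5.4.2]{Mo}. Let
$H(a,b)$ be the space of elements $h$ with
$\pi(h_1)\otimes h_2\otimes\pi(h_3)=x^a\otimes h\otimes x^b$. Then
\[
H=\bigoplus_{a,b}H(a,b),\qquad
\Delta H(a,b)\subseteq\bigoplus_cH(a,c)\otimes H(c,b).
\]
Since $H$ embeds in the path coalgebra on its skew primitive elements \cite{CM},
we have $H(a,b)=0$ for $a<b$. Hence
$H[b,a]:=\bigoplus_{b\le b'\le a'\le a}H(a',b')$ is the largest subcoalgebra whose
grouplikes lie among $x^b,\dots,x^a$. It follows that
$H[b,a]H[b',a']\subseteq H[b+b',a+a']$.

If $M=0$, then $H=\bigoplus_aH(a,a)$ is a graded algebra. It maps onto
$k[x^{\pm1}]$, so \nat\ holds and Theorem \ref{thm1.2} applies. From now on let
$M>0$. Then $H(a,a)=kx^a$, and every $H(a,b)$ is finite dimensional. Put
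\[
H_{\le0}=\bigoplus_{a\le0}H(a,b),\qquad H_{<0}=\bigoplus_{a<0}H(a,b),\qquad
A=H_{\le0}/H_{<0}.
\]
The comodule algebra $A$ has GK-dimension at most one by (F4). As a comodule it is
$\bigoplus_bH(0,b)$. So its socle is $k$, and all factors of $A/k$ are of the form
$x^{-n}$ with $n>0$. In particular,
\begin{equation}\label{I2.1.1}\tag{I2.1.1}
\text{every nonzero subcomodule of $A$ contains $1$.}
\end{equation}
Let $A_n$ be the image of $H[-n,0]$. This is the largest subcomodule with factors
among $1,\dots,x^{-n}$. Let $\deg a$ be the least $n$ with $a\in A_n$. Conjugation
by $x$ induces an automorphism $\sigma$ of $A$ that preserves each $A_n$.

\begin{lemma}\label{lem2.2}
Let $B\ne k$ be a subcomodule algebra of $A$ that has a nonzero commutative
quotient. Then $B$ is a commutative domain, $\deg$ is a degree function on $B$,
and $\gr B$ embeds in $k[t]$. Moreover $\deg$ defines the only place of $Q(B)$ at
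which an element of $B$ has a pole.
\end{lemma}

\begin{proof}
Let $\bar B$ be a quotient of $B$ that is a commutative domain. The map
$B\to\bar B\otimes H$ is injective by \eqref{I2.1.1}. So $B$ is a domain, and it is
commutative by (F3).

Apply Lemma \ref{lem1.3} to the order of pole at a place of $Q(B)$ where some
element of $B$ has a pole. We get a degree function $\nu$ that takes a positive
value. As $Q(B)$ has transcendence degree one, the nonzero components of
$\gr_\nu B$ are $1$-dimensional. They multiply without zero divisors, so the
component of degree $c$ is the comodule $x^{-\gamma c}$ for a constant $\gamma$.
The description of the factors of $A$ forces $\gamma>0$ and $\nu\ge0$. Therefore
$\deg=\gamma\nu$ and $\gr B\subseteq k[t]$.

Let $d$ be the greatest common divisor of the degrees in $B$, and let
$b\in B\setminus k$. Then $B$ is a finite $k[b]$-module of rank $(\deg b)/d$. This
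is also the order of the pole of $b$ at the place defined by $\deg$, so $b$ has no
other pole. The last assertion follows because $B$ is integral over $k[b]$.
\end{proof}

\begin{proposition}\label{prop2.3}
The algebra $A$ is commutative.
\end{proposition}

\begin{proof}
It suffices to treat the subalgebra $A'$ generated by some $A_N$. Let $B$ be
maximal among the commutative $\sigma$-stable subcomodule algebras of $A'$, and
suppose that $B\neq A'$. Then $B\ne k$, since a $\sigma$-eigenvector in the socle
of $A'/k$ gives a commutative $\sigma$-stable subcomodule algebra.

\emph{Step 1: an Ore extension.} Suppose that $w_1,\dots,w_l\in A'$ are linearly
independent modulo $B$ and that $\rho(w_i)\in w_i\otimes g_i+B\otimes H$ with $g_i$
grouplike. The comodule map $\bigoplus_ikg_i\otimes B\to A'/B$ sending
$g_i\otimes b$ to $w_ib$ is injective on the socle, hence injective. Since $A'$ has
linear growth and $B$ contains a polynomial ring, $l$ is bounded. So the socle of
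$A'/B$ is finite dimensional.

Choose $w\in A'\setminus B$ with
\[
\rho(w)=w\otimes g+\beta,\qquad \beta\in B\otimes H,\qquad g=x^{-n},
\]
where $n>0$ is as large as possible. We may assume that $\sigma(w)\in kw+B$. Let
$\tau=\sigma^{-n}$ be conjugation by $g$, and put $\delta(b)=wb-\tau(b)w$ for
$b\in B$. Then
\[
\rho(\delta(b))\equiv\delta(b_0)\otimes gb_1 \pmod{B\otimes H},\qquad \delta(1)=0 .
\]
So the image of $\delta$ in $A'/B$ is a subcomodule whose factors are of the form
$x^{-n'}$ with $n'>n$. By the choice of $n$ it is zero. Thus the $\sigma$-stable
subcomodule algebra $B'$ generated by $B$ and $w$ is a quotient of the Ore extension
$T=B[w;\tau,\delta]$. By the maximality of $B$ and Lemma \ref{lem2.2},
\begin{equation}\label{I2.3.1}\tag{I2.3.1}
\text{$B'$ has no nonzero commutative quotient.}
\end{equation}

\emph{Step 2: the relation.} The kernel of $T\to B'$ is nonzero because
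$\GKdim B'\le1$. Let $r$ be the least $w$-degree of a nonzero element of the kernel.
Applying $\rho$ to such elements shows that their leading coefficients, together
with $0$, form a subcomodule of $B$. By \eqref{I2.1.1} the kernel contains a monic
polynomial
\[
f=w^r+\sum_{j<r}b_jw^j .
\]
This polynomial generates the kernel, and $r\ge2$ since $w\notin B$. Polynomials of
degree at most one therefore embed in $B'$, so $\rho$ lifts to an algebra map
$T\to T\otimes H$. The minimality of $r$ gives
\begin{equation}\label{I2.3.2}\tag{I2.3.2}
\rho(f)=f\otimes g^r,\qquad fb=\tau^r(b)f\quad(b\in B).
\end{equation}
If $\tau$ is the identity on $B$, the coefficient of $w^{r-1}$ in $fb-bf$ is
$r\delta(b)$. Then $\delta=0$, contrary to \eqref{I2.3.1}. So $\tau|_B\ne\id$.

Let $K=Q(B)$. As $B$ is commutative, there is $c\in K$ with
$\delta(b)=c(b-\tau(b))$ for all $b$. Put $w'=w-c$. Then
$K[w;\tau,\delta]=K[w';\tau]$, and we write $f=\sum_ja_jw'^j$. Let
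$\phi:K[w';\tau]\to K$ be the quotient by the ideal $(w')$. Then
\begin{equation}\label{I2.3.3}\tag{I2.3.3}
a_0=\phi(f)=c^r+\sum_{j<r}b_jc^j .
\end{equation}
The algebra map $(\phi\otimes\id)\rho:T\to K\otimes H$ extends to a map
$K[w';\tau]\to Q(K\otimes H)$. We still write $\rho$ for its restriction to $K$, and
we let $\xi$ be the image of $w'$. By \eqref{I2.3.2},
\begin{equation}\label{I2.3.4}\tag{I2.3.4}
\xi\rho(a)=\rho(\tau(a))\xi\quad(a\in K),\qquad
\sum_j\rho(a_j)\xi^j=a_0\otimes g^r .
\end{equation}

\emph{Step 3: $a_0\ne0$.} Suppose $a_0=0$. Then $\rho(K)$ and $\xi$ generate a domain
that is finite dimensional over $\rho(K)$. It embeds in a matrix algebra over $K$, so
it is commutative by (F3). As $\tau\ne\id$, we get $\xi=0$, that is,
$\rho(c)=c\otimes g+\beta$. Hence $\{b\in B\mid bc\in B\}$ is a nonzero subcomodule,
and $c\in B$ by \eqref{I2.1.1}. Now $\rho(w-c)=(w-c)\otimes g$, so $w-c$ lies in the
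socle $k$ of $A$. This contradicts $w\notin B$.

\emph{Step 4: $\deg a_0>0$.} By \eqref{I2.3.2} and Step 3, $\tau^r$ is the identity on
$B$. Having finite order, $\tau$ acts nontrivially on $\gr B$. Extend $\deg$ to
$Q(K\otimes H)$, giving $H$ degree zero. Leading terms then lie in $Q(H)[t^{\pm1}]$.
For $a\in K^\times$, the leading term of $\rho(a)$ is a scalar multiple of
$x^{-\deg a}t^{\deg a}$. Write $\deg K^\times=d\ZZ$.

Suppose that $\xi\ne0$, with leading coefficient $\eta\in Q(H)$. The first equation in
\eqref{I2.3.4} gives $\eta x^d=\theta x^d\eta$ for a scalar $\theta\ne1$. By (F3) and
(F4), the powers of $\eta$ are linearly independent over $k[x^{\pm d}]$. So in the
second equation the terms of largest degree do not cancel. Their leading coefficients
add up to a polynomial $P(\eta)$ over $k[x^{\pm d}]$ that is a scalar multiple of
$g^r$. Then $P(\eta)^d\in k[x^{\pm d}]$, so $P$ is constant. Thus $\rho(a_0)$ is the
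only term of largest degree. The same is true if $\xi=0$. Comparing leading
coefficients gives $x^{-\deg a_0}=g^r$, so $\deg a_0=nr>0$.

\emph{Step 5.} By Step 4, $a_0$ has a zero at a place of $K$ other than the one
defined by $\deg$. The elements of $B$ are regular there by Lemma \ref{lem2.2}, and so
is $c$ by \eqref{I2.3.3}. Composing $\phi$ with evaluation at this place gives an
algebra map $T\to k$ that kills $f$. This contradicts \eqref{I2.3.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Filter $H$ by giving $H(a,b)$ degree $a-b$. The associated graded Hopf algebra $\gr H$
equals $H$ as a coalgebra. As an algebra it is a skew Laurent extension in $x$ of
$\bigoplus_bH(0,b)\cong\gr A$. By Proposition \ref{prop2.3} and Lemma \ref{lem2.2},
$\gr A$ is a graded subalgebra of $k[t]$ other than $k$. So $\gr H$ is an affine Hopf
domain of GK-dimension two that maps onto $k[x^{\pm1}]$, and conjugation by $x$ is
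diagonalizable on it. By Theorem \ref{thm1.2}, $\gr H$ is $A(n,q)$ with $n>0$, or
$B(n,p_0,\dots,p_s,q)$.

The skew primitive generators of $\gr H$ are also skew primitive in $H$, and together
with $x^{\pm1}$ they generate $H$. To lift the relations, note that a skew primitive
element of weight $x^c$ and filtration degree less than $c$ is trivial.

If $\gr H=A(n,q)$, then $H$ has basis $\{x^iy^j\}$ and
$xyx^{-1}=qy+\alpha(x^n-1)$ for some $\alpha\in k$. For $q\ne1$ we can make $\alpha=0$
by changing $y$, so $H\cong A(n,q)$. For $q=1$ we have $H/(x-1)=k[y]$, so \nat\ holds.

Now let $\gr H=B(n,p_0,\dots,p_s,q)$. Since $q^{m_i}\ne1$, we can adjust $y_i$ so that
$xy_i=q^{m_i}y_ix$ in $H$. For $i\neq j$ the commutator $[y_i,y_j]$ is skew primitive
and vanishes in $\gr H$, so it is trivial. Conjugation by $x^{nm_i}$ multiplies it by
$q^{nm_i^2}\ne1$, so it is zero. The element $y_i^{p_i}-y_1^{p_1}$ is skew primitive
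of weight $x^{nm}$ and also vanishes in $\gr H$. It therefore equals
$\alpha_i(x^{nm}-1)$ for some $\alpha_i\in k$. If some $\alpha_i\ne0$, conjugating by
$x$ gives $q^m=1$, so $p_0=n$. In all cases $H$ is a quotient of a Hopf domain from
Example \ref{ex1.1}(b) or (c). The quotient map is an isomorphism by (F4).
\end{proof}

\section{Comodule algebras and twisting}\label{sec3}

In this section $H$ is a Hopf domain of finite GK-dimension. The \emph{core} of an
ideal $P$ in a comodule algebra $B$ is the kernel of $B\to(B/P)\otimes H$. It is the
largest subcomodule contained in $P$. The first lemma is a form of the principle that
a connected group cannot permute finitely many components. For related results on
actions of cocommutative Hopf algebras, see \cite{LNY}.

\begin{lemma}\label{lem3.1}
Let $B$ be a PI comodule algebra of GK-dimension at most one. Then the core of every
prime ideal of $B$ is prime.
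\end{lemma}

\begin{proof}
Let $I$ be the core of a prime. Among the primes with core $I$, choose $P$ so that the
Goldie rank $d$ of $B/P$ is minimal. By (F3), $B/P\subseteq M_d(K)$ for a field $K$ of
transcendence degree at most one. So $B/I$ embeds in $M_d(D)$, where
$D=Q(K\otimes H)$.

Take a composition series of $D^d$ as a $(B,D)$-bimodule. The annihilators
$P_1,\dots,P_r$ of its subquotients are primes that contain $I$, and their product in
a suitable order lies in $I$. So some $P_i$ is contained in $P$, and this $P_i$ has
core $I$. If $r>1$, then $B/P_i$ embeds in $M_e(D)$ with $e<d$. A prime PI ring of
Goldie rank $e'$ contains a nilpotent element of index $e'$, so $B/P_i$ has Goldie rank
at most $e$. This contradicts the choice of $P$. Hence $r=1$ and $I=P_1$.
\end{proof}

\begin{lemma}\label{lem3.2}
Suppose that $H$ is pointed. Let $B\neq0$ be a finite dimensional comodule algebra
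whose only costable right ideals are $0$ and $B$. Then $B=k$.
\end{lemma}

\begin{proof}
Let $b\ne0$ satisfy $\rho(b)=b\otimes g$ with $g$ grouplike. Then $bB$ is costable, so
$b$ is invertible. Hence $g$ has finite order, and $g=1$ because $H$ is a domain. So
the socle of $B$ is a division algebra and equals $k$.

If $B\ne k$, there is $b\notin k$ with $\rho(b)=b\otimes g+1\otimes y$ for some
grouplike $g$ and some $y\in H$. A character $b\mapsto\alpha$ of $k[b]$ gives an
algebra map $k[b]\to H$ sending $b$ to $\alpha g+y$. This element is algebraic, so it
is a scalar, and the counit shows that it equals $\alpha$. Then
$\rho(b-\alpha)=(b-\alpha)\otimes g$, so $b\in k$. This is a contradiction.
\end{proof}

The costable right ideals of $\End(X)$ correspond to the subcomodules of $X$. Moreover,
the comodules whose factors are all $1$-dimensional are the comodules of a pointed Hopf
subalgebra. Applying Lemma \ref{lem3.2} to that subalgebra gives:
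\begin{equation}\label{I3.2.1}\tag{I3.2.1}
\text{if $X$ is simple and all factors of $X\otimes X^*$ are $1$-dimensional, then }
\dim X=1 .
\end{equation}

Let $E$ be a comodule algebra that is isomorphic to $M_d(k)$ as an algebra. By an
$E$-module or $E$-bimodule we mean a finite dimensional one in the category of
$H$-comodules. The bimodules form a rigid tensor category under $\otimes_E$. For a
bimodule $Z$ we have $Z=E\otimes Z^E$, where $Z^E$ is the centralizer of $E$, and
$Z\mapsto Z^E$ is a fiber functor. By reconstruction \cite[Section 5.4]{EGNO}, it
identifies the bimodules with the finite dimensional comodules of a Hopf algebra
$H^E$. This is an algebraic form of twisting by a projective corepresentation; compare
\cite{DC}.

\begin{proposition}\label{prop3.3}
With this notation the following hold.
\begin{enumerate}
\item[(a)] $H^E$ is a domain and $\GKdim H^E\le\GKdim H$.
\item[(b)] Suppose that $K_0(H)$ is commutative. If $Z$ is a right $E$-module and $Z'$
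is a left $E$-module, then $[Z][Z']=[E][Z\otimes_EZ']$ in $K_0(H)$.
\item[(c)] If $H^E$ is pointed, then $H$ is pointed.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $Q=Q(H)$. By the Skolem-Noether theorem there is an invertible
$u\in E\otimes Q=M_d(Q)$ with $\rho(e)=ueu^{-1}$ for all $e\in E$. If $Z$ is a bimodule
and $z\in Z^E$, then $u^{-1}\rho(z)u$ commutes with $E$, so it lies in $Z^E\otimes Q$.
The resulting maps $Z^E\to Z^E\otimes Q$ are natural in $Z$ and compatible with
$\otimes_E$. They therefore equal $(\id\otimes\theta)\rho'$ for an algebra map
$\theta:H^E\to Q$, where $\rho'$ is the coaction of $H^E$.

Any $h\in H^E$ is a matrix coefficient $(\xi\otimes\id)\rho'(z)$, with $z\in Z^E$ and
$\xi\in(Z^E)^*$ for some $Z$. In terms of matrix units $e_{ab}$ we have
\begin{equation}\label{I3.3.1}\tag{I3.3.1}
(e_{ij}^*\otimes\xi\otimes\id)\,\rho(e_{ab}z)=u_{ia}\,\theta(h)\,(u^{-1})_{bj}.
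\end{equation}
Suppose $\theta(h)=0$. Then $z$ lies in the largest subcomodule $Z_1$ of
$E\otimes\ker\xi$. This $Z_1$ is a sub-bimodule. So $Z_1^E$ is an $H^E$-subcomodule
that contains $z$ and is killed by $\xi$, whence $h=0$. Thus $\theta$ is injective and
$H^E$ is a domain.

Let $V$ be the coefficient coalgebra of $Z^E$. The $n$th power of $Z$ over $E$ is a
quotient of $Z^{\otimes n}$. So \eqref{I3.3.1} gives $\dim V^n\le d^4\dim C_Z^n$, and
the bound on GK-dimension follows.

(b) Let $\alpha$ and $\beta$ be the traces of $u$ and $u^{-1}$. By \eqref{I3.3.1}, a
bimodule $Y$ has character $\chi_Y=\alpha\,\theta(\chi_{Y^E})\,\beta$. In particular
$\alpha\beta=\chi_E\ne0$. Hence $\chi_Y\chi_E^{-1}\chi_{Y'}=\chi_{Y\otimes_EY'}$ for
all bimodules $Y,Y'$. Take $Y=E\otimes Z$ and $Y'=Z'\otimes E$, and use that $K_0(H)$
is a commutative domain.

(c) Let $Y$ be a simple object in the category of left $E$-modules. Then $\End(Y)$ is
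an algebra in the category of bimodules, so $\End_E(Y)$ is an $H^E$-comodule algebra.
Its right ideals are the spaces $\Hom_E(Y,Y_1)$, where $Y_1$ is an $E$-stable subspace.
If such an ideal is costable, then $\Hom(Y,Y_1)$ is an $H$-subcomodule of $\End(Y)$,
and so $Y_1$ is a subcomodule of $Y$. Lemma \ref{lem3.2} now gives $\End_E(Y)=k$, that
is, $\dim Y=d$.

Let $X$ be a simple $H$-comodule. The $E$-stable subspaces of $Y\otimes X$ have the
form $Y\otimes X_1$. If one of them is a subcomodule, then evaluation against $Y^*$
shows that $X_1$ is a subcomodule. So $Y\otimes X$ is also a simple object. By the
previous paragraph it has dimension $d$, and therefore $\dim X=1$.
\end{proof}

\section{Heights and a criterion for pointedness}\label{sec4}

\begin{definition}
A \emph{height} on $H$ is a function $\lambda$ from nonzero finite dimensional
comodules to $\QQ$ such that $\lambda(X)$ is the maximum of $\lambda$ on the factors of
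$X$, and $\lambda(X\otimes Y)=\lambda(X)+\lambda(Y)$. A comodule is \emph{tight} if it
has height $0$ and has no nonzero subcomodule of negative height.
\end{definition}

If $\lambda$ is a height, so is $\lambda^*(X):=\lambda(X^*)$. We have
$\lambda+\lambda^*\ge0$, because $k$ is a factor of $X\otimes X^*$. Left comodules have
heights too, by way of their simple coefficient coalgebras. So $\lambda$ is also a
height on $H^{\mathrm{cop}}$.

In this section $H$ is a Hopf domain of GK-dimension at most two, and $\lambda$ is a
height that takes both positive and negative values. Let $H_{\le0}$ be the sum of the
$C_X$ with $\lambda(X)\le0$, and let $H_{<0}$ be the sum of those with $\lambda(X)<0$.
Then $H_{\le0}$ is a subalgebra and $H_{<0}$ is a nonzero ideal in it. The bicomodule
algebra
\[
A=H_{\le0}/H_{<0}
\]
has GK-dimension at most one by (F4). Its nonzero finite dimensional subcomodules are
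tight. The construction extends that of Section \ref{sec2}, and it is modelled on
Popov's contraction \cite{Po}. For right comodules $Y$ and $Z$, let $Y^*\boxtimes Z$
denote the bicomodule on which $H$ coacts on the left through $Y^*$ and on the right
through $Z$.

\begin{lemma}\label{lem4.2}
Let $Z$ be a factor of a tight comodule. Then there is a simple comodule $Y$ of height
$0$ such that $Y^*\boxtimes Z$ is a subquotient of the socle of $A$ as a left comodule.
The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
In the given comodule choose a minimal subcomodule that has $Z$ as a factor. It is
tight, and $Z$ is its only simple quotient. Let $W$ be a quotient of it of height $0$
and of least dimension. Then $W$ has a unique simple subcomodule $Y$, which has height
$0$, and all factors of $W/Y$ have negative height. The coefficient map
$W^*\boxtimes W\to A$ therefore induces a map $Y^*\boxtimes W\to A$. This map is
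nonzero on the simple socle $Y^*\boxtimes Y$, so it is injective. Its image lies in the
left socle of $A$, and $Z$ is a quotient of $W$.
\end{proof}

\begin{lemma}\label{lem4.3}
If $\lambda^*\le0$ on all tight comodules, then $H$ is pointed.
\end{lemma}

\begin{proof}
Let $X$ be simple. Since $\lambda$ is rational and takes both signs, there is a
comodule $Z$ with $\lambda(Z)=-\lambda(X)$. Let $Y$ be the quotient of $Z\otimes X$ by
its largest subcomodule with factors of negative height. Then $Y$ is tight. The adjoint
map $X\to{}^*Z\otimes Y$ is injective, so $X^*$ is a quotient of $Y^*\otimes Z$. Hence
$\lambda^*(X)\le\lambda(Z)=-\lambda(X)$. Thus $\lambda^*=-\lambda$ on simple comodules.

It follows that, for simple $X$ and $X'$, every factor of $X\otimes X'$ has height
exactly $\lambda(X)+\lambda(X')$. So the comodules whose factors all have height $0$
are the comodules of a Hopf subalgebra. This subalgebra meets $H_{<0}$ trivially and so
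embeds in $A$. It is pointed by (F3). Since $X\otimes X^*$ is one of its comodules,
\eqref{I3.2.1} gives $\dim X=1$.
\end{proof}

\begin{lemma}\label{lem4.4}
Suppose that $K_0(H)$ is commutative and that $\lambda^*$ attains a maximum $\kappa$ on
the tight comodules. Then there is a comodule algebra $E\cong M_d(k)$ with
$\lambda(E)=0$ and $\lambda^*(E)\ge\kappa$.
\end{lemma}

\begin{proof}
Choose a tight comodule $W$ whose only simple quotient $Z$ has $\lambda^*(Z)=\kappa$.
Let $C$ be the image of $C_W$ in $A$. Then $C^n\ne0$ for all $n$, because
$\lambda(W^{\otimes n})=0$. If $C$ generates an infinite dimensional algebra, let $U$
be its associated graded algebra for the filtration $k+C+\dots+C^n$. Otherwise let
$U=\bigoplus_nC^nt^n$. In both cases $U$ is an infinite dimensional graded comodule
algebra of GK-dimension one, generated by $U_1$. Each $U_n$ is a subquotient of $A$,
and $U_1$ is a quotient of a direct sum of copies of $W$. These properties survive
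when we factor out a maximal graded costable ideal of infinite codimension. So we may
assume that every nonzero graded costable ideal contains $U_n$ for all large $n$.

Regard $U$ as a comodule algebra over the Hopf domain $H\otimes k[t^{\pm1}]$. By (F2),
some product of cores of minimal primes is zero, so one of these cores is zero. By
Lemma \ref{lem3.1}, $U$ is prime.

By (F2), $U$ has a nonzero central homogeneous element of positive degree. Inverting it
gives a graded simple algebra $\widetilde U$ with finite dimensional components, and
$\widetilde U_n=U_n$ for $n\gg0$. This algebra is strongly graded, and $\widetilde U_0$
is semisimple.

The coaction extends to $\widetilde U$. Indeed, for $n\gg0$, left multiplication
identifies $\widetilde U_j$ with the linear maps $U_n\to U_{n+j}$ that extend to right
$U$-module maps on $U_{\ge n}$. These are the maps $\phi$ such that, for every $m$, the
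map $\phi\otimes\id$ sends the kernel of $U_n\otimes U_m\to U$ into the kernel of
$U_{n+j}\otimes U_m\to U$. They form a subcomodule of $\Hom(U_n,U_{n+j})$. The
resulting coaction does not depend on $n$, and multiplication is colinear because it is
composition.

By Lemma \ref{lem3.1}, every maximal ideal of $\widetilde U_0$ is costable. So the
primitive central idempotents of $\widetilde U_0$ are coinvariant. Choose a cycle
$(e_i)_{i\in\ZZ/p}$ of them with $e_i\widetilde U_1=\widetilde U_1e_{i+1}$. Put
$E_i=e_i\widetilde U_0$ and $L_i=e_i\widetilde U_1$. Each $E_i$ is a comodule algebra
isomorphic to a matrix algebra, and
$e_j\widetilde U_n=L_j\otimes_{E_{j+1}}L_{j+1}\otimes\dots\otimes L_{j+n-1}$. For
$\mu=\lambda$ or $\mu=\lambda^*$, Proposition \ref{prop3.3}(b) gives
\[
\mu(e_j\widetilde U_{np})=\mu(E_j)+n\,s(\mu),\qquad
s(\mu):=\sum_{i\in\ZZ/p}\bigl(\mu(L_i)-\mu(E_i)\bigr).
\]
For $n\gg0$ the comodule $e_j\widetilde U_{np}$ is a subquotient of $A$. On it we
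therefore have $\lambda\le0$, $\lambda^*\le\kappa$ and $\lambda+\lambda^*\ge0$. Hence
$s(\lambda)=s(\lambda^*)=0$ and $\lambda(E_j)\le0$. As $E_j$ contains $k$, we get
$\lambda(E_j)=0$ for all $j$.

Finally $e_iU_1\ne0$, so $L_i$ contains a nonzero quotient of $W$. Thus $Z$ is a factor
of $L_i$, and $\lambda^*(L_i)\ge\kappa$ for all $i$. Since $s(\lambda^*)=0$, some $E_i$
has $\lambda^*(E_i)\ge\kappa$.
\end{proof}

\begin{theorem}\label{thm4.5}
Let $H$ be a Hopf domain of GK-dimension at most two with $K_0(H)$ commutative. Let
$\lambda$ be a height that takes both signs. If $\lambda^*$ takes only finitely many
values on tight comodules, then $H$ is pointed.
\end{theorem}

\begin{proof}
Take $\kappa$ and $E$ as in Lemma \ref{lem4.4}. By Proposition \ref{prop3.3}(a), $H^E$
is a Hopf domain of GK-dimension at most two. Give each $E$-bimodule the height of its
underlying comodule. Since $\lambda(E)=0$, Proposition \ref{prop3.3}(b) shows that this
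is a height on $H^E$. It takes both signs, as the bimodules $E\otimes X\otimes E$ show.

Let $Z$ be a bimodule that is tight over $H^E$. The largest $H$-subcomodule of $Z$ with
factors of negative height is a sub-bimodule, because $\lambda(E)=0$. So it is zero,
$Z$ is tight over $H$, and $\lambda(Z^*)\le\kappa$.

The dual of $Z$ over $H^E$ is the bimodule $Z^\vee$ of right $E$-linear maps $Z\to E$.
The colinear pairing $E^*\otimes Z^\vee\otimes Z\to E^*\otimes E\to k$ induces an
isomorphism $E^*\otimes_EZ^\vee\cong Z^*$. By Proposition \ref{prop3.3}(b),
\[
\lambda(Z^\vee)=\lambda(Z^*)-\lambda(E^*)\le0 .
\]
So $H^E$ is pointed by Lemma \ref{lem4.3}, and $H$ is pointed by Proposition
\ref{prop3.3}(c).
\end{proof}

\section{Construction of heights}\label{sec5}

In this section $H$ is an affine Hopf domain of GK-dimension at most two. The first two
lemmas supply central elements, and the third turns them into a height.

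\begin{lemma}\label{lem5.1}
Let $g\neq1$ be grouplike and let $X$ be a simple comodule with $gC_Xg^{-1}=C_X$. Then
some positive power of $g$ commutes with $C_X$ elementwise.
\end{lemma}

\begin{proof}
Let $\sigma$ be conjugation by $g$, and suppose that it has infinite order on $C_X$. It
is an automorphism of a matrix coalgebra. So it fixes $\chi_X$, and its eigenvalues on
$C_X$ are closed under inversion. Let $B$ be the subbialgebra generated by $g^{\pm1}$
and $C_X$. We construct a degree function on $B$ that is positive somewhere on $C_X$,
together with a subalgebra $B_0\ni g^{\pm1},\chi_X$ whose nonzero elements have degree
zero. In both cases below, the powers of an element of positive degree are linearly
independent over $B_0$. So $\GKdim B_0\le1$, and $B_0$ is commutative.

Suppose first that some eigenvalue is not a root of unity. Choose a nonzero
homomorphism from the group generated by the eigenvalues to $\ZZ$. The generalized
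eigenspaces then give a $\ZZ$-grading of $B$, and $C_X$ has elements of both positive
and negative degree. Use the top degree as the degree function, and let $B_0$ be the
component of degree zero. Since both signs occur, the graded quotient ring of $B$ is a
skew Laurent extension of the field $Q(B_0)$.

Otherwise, after replacing $g$ by a power, $\partial=\log\sigma$ is a locally nilpotent
derivation of $B$ that is nonzero on $C_X$. Let $\deg b$ be the largest $n$ with
$\partial^nb\ne0$, and let $B_0=\ker\partial$. Then $\gr B$ embeds in $B_0[t]$.

In both cases $\gr B\otimes H$ is a domain by (F1), so Lemma \ref{lem1.3} gives a degree
function $\nu$. It vanishes on the nonzero elements of $k[g^{\pm1}]$. Also
$\nu(\chi_X)>0$, because $\chi_X$ generates the comodule $C_X$. So $g$ and $\chi_X$ are
algebraically independent, which contradicts $\GKdim B_0\le1$.
\end{proof}

Consider the adjoint coaction $\ad(h)=h_2\otimes h_3S(h_1)$ of $H$ on itself. Under it,
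a bicomodule subquotient $Y^*\boxtimes Z$ of $H$ becomes $Z\otimes Y^*$. In particular
$C_X\cong X\otimes X^*$ for simple $X$. Let $\Sigma$ be the set of factors of
$(H,\ad)$. Let $R$ be the subalgebra of cocommutative elements of $H$; it contains all
characters and all primitive elements.

\begin{lemma}\label{lem5.2}
Suppose that $\GKdim R\ge2$. Then $\Sigma$ is finite and is stable under
$X\mapsto X^{**}$. Moreover there is a sum $\mu\in K_0(H)$ of members of $\Sigma$, in
which each member occurs, such that $\mu\mu^*$ is central in $K_0(H)$.
\end{lemma}

\begin{proof}
Put $D=Q(R)$ and $N=H\otimes_RD$. Let $V\ni1$ be a finite dimensional generating
subspace of $H$. If the spaces $V^nD\subseteq N$ increased strictly for all $n$, we
would have $\GKdim H\ge\GKdim R+1$. So they stabilize, and $N$ is finite dimensional
over $D$.

For $r\in R$ we have $\ad(r)=r\otimes1$, and hence $\ad(hr)=\ad(h)(r\otimes1)$. So
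$\ad$ extends to a $D$-linear coaction $m\mapsto m_0\otimes m_1$ on $N$. Its
coefficients lie in a finite dimensional subcoalgebra. The $D$-linear composition
factors of $N$ are therefore of the form $Z\otimes D$ with $Z$ simple, and the $Z$ that
occur are exactly the members of $\Sigma$. Let $\mu$ be their sum, with multiplicities.

For $h\in H$ and $m\in N$ we have $\ad(hm)=h_2m_0\otimes h_3m_1S(h_1)$. It follows that,
for every finite dimensional comodule $X$, the map
\[
X\otimes N\to N\otimes X^{**},\qquad v\otimes m\mapsto v_1m\otimes v_0,
\]
is a $D$-linear isomorphism of comodules. So $r\mu=\mu r^{**}$ for all $r\in K_0(H)$.
Taking $r=\mu$ gives $\mu^{**}=\mu$. Applying the anti-automorphism $*$ gives
$\mu^*r=r^{**}\mu^*$ for all $r$. Therefore
$r\mu\mu^*=\mu r^{**}\mu^*=\mu\mu^*r$.
\end{proof}

The next proof uses two classical devices from the theory of positive harmonic
functions: limits of Green functions, and the argument that extreme harmonic functions
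are multiplicative \cite{Ma}.

\begin{lemma}\label{lem5.3}
Let $z\in H$ be a central grouplike element. Let $\zeta$ be the class of a comodule such
that $\zeta$ is central in $K_0(H)$ and every simple comodule occurs in some power of
$\zeta$. If $z=1$, assume that $\GKdim K_0(H)\otimes k\le1$. Then $K_0(H)$ is
commutative, and either $K_0(H)=\ZZ$ or $H$ has a height $\lambda$ that takes a positive
value. If $z\ne1$ and $\langle z\rangle$ has finitely many orbits on the simple
comodules, we can take $\lambda(z)=1$.
\end{lemma}

\begin{proof}
Fix real numbers $s,t>0$, with $s=1$ if $z=1$. Let $\mathcal H(s,t)$ be the set of
additive maps $h:K_0(H)\to\mathbb R$ that are nonnegative on simple comodules and
satisfy
\[
h(1)=1,\qquad h(zr)=s\,h(r),\qquad h(\zeta r)=t\,h(r).
\]
If $Z$ occurs in $\zeta^m$, then $0\le h(Z)\le t^m$. So $\mathcal H(s,t)$ is compact and
convex. Let $h$ be an extreme point. The map $r\mapsto h(Zr)$ satisfies the last two
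equations and lies between $0$ and $t^mh$, so it is a multiple of $h$. Thus $h$ is a
ring homomorphism. It is positive on nonzero comodules, because
$h(X)h(X^*)\ge1$. We call such an $h$ a \emph{positive character}.

\emph{Existence.} If there are finitely many orbits, the Perron-Frobenius theorem,
applied to multiplication by $\zeta$ modulo $z-s$, shows that $\mathcal H(s,t)$ is
nonempty for some $t$.

Suppose there are infinitely many orbits. We show that $\mathcal H(s,t)$ is nonempty for
all large $t$. For simple $Y$, let $h_Y$ be the additive map with $h_Y(z^jY)=s^j$ that
vanishes on all other simple comodules. For a comodule $X$, the numbers
$h_Y(\zeta^m[X])$ are $O(c^m)$, with $c$ independent of $X$ and $Y$. This is clear by
dimension when $z=1$. When $z\ne1$ we also need that $|j|\le c'm+O(1)$ whenever $z^jY$
occurs in $\zeta^m[X]$, with $c'$ independent of $X$ and $Y$. To see this, use (F5) to
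embed $H$ in a matrix algebra over a field, with $z$ scalar. Choose absolute values on
that field, trivial on $k$, for which $|z|>1$ and $|z|<1$ respectively. Then compare
matrix norms in $z^j\chi_Y\in C_\zeta^mC_X$, where $C_\zeta$ is the coefficient
coalgebra of a comodule of class $\zeta$.

For $t>c$ we may thus define $G_Y(r)=\sum_{m\ge0}t^{-m}h_Y(\zeta^mr)$. Then $G_Y(1)>0$
and
\[
G_Y(\zeta r)=t\bigl(G_Y(r)-h_Y(r)\bigr).
\]
So $G_Y(Z)\le t^mG_Y(1)$ whenever $Z$ occurs in $\zeta^m$. Let $Y$ run through distinct
orbits. For fixed $r$ the term $h_Y(r)$ is eventually zero, so any limit point of
$G_Y/G_Y(1)$ lies in $\mathcal H(s,t)$.

\emph{Commutativity.} If $z=1$ or there are finitely many orbits, then $K_0(H)\otimes k$
has GK-dimension at most one, and (F3) applies. Otherwise $\zeta$ is transcendental over
$\ZZ[z]$, because its powers meet infinitely many orbits. Every element of $K_0(H)$ is
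then algebraic over the central polynomial ring $\ZZ[z,\zeta]$. A nonzero commutator
would satisfy an equation with a nonzero constant term $f(z,\zeta)$. Positive characters
kill commutators, so $f(s,t)=0$ for all $s>0$ and all $t$ large relative to $s$. This is
impossible.

\emph{The height.} If $z=1$ and there are finitely many simple comodules, then
$K_0(H)\otimes k$ is a finite dimensional domain, so $K_0(H)=\ZZ$. If $z\ne1$ and there
are finitely many orbits, choose positive characters $h_n$ with $h_n(z)=n$. If there are
infinitely many orbits, choose them for large $n$ with $h_n(z)=1$ and $h_n(\zeta)=n$.

For each comodule $X$ there is a nonzero polynomial $p_X$ with $p_X(n,h_n(X))=0$ for all
$n$. Indeed, $[X]$ is algebraic over $\ZZ[z]$, $\ZZ[\zeta]$ or $\ZZ[z,\zeta]$ according
to the case, and in the last case we take an equation that is not divisible by $z-1$. By
Puiseux's theorem, $\log h_n(X)/\log n$ is bounded and has only rational limit points.
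Let $\lambda(X)$ be its limit along a fixed nonprincipal ultrafilter. Then $\lambda$ is a
height, with $\lambda(z)=1$ or $\lambda(\zeta)=1$ respectively.
\end{proof}

\section{Proof of Theorem \ref{thm0.1} and Corollary \ref{cor0.2}}\label{sec6}

\begin{theorem}\label{thm6.1}
Let $H$ be an affine Hopf domain of GK-dimension two that contains a grouplike element
$g\neq1$ or a nonzero primitive element $y$. Then $H$ is pointed.
\end{theorem}

\begin{proof}
Extending the base field changes neither the hypotheses nor the conclusion, so we assume
that $k$ is uncountable. We also assume that $K_0(H)\ne\ZZ$, since otherwise $H$ is
connected.

Suppose that $y$ exists. For distinct simple comodules $Y$, the subcoalgebras $C_Yk[y]$
have distinct simple coradicals, so their sum is direct. Hence the elements $\chi_Yy^j$
are linearly independent. It follows that $\GKdim K_0(H)\otimes k\le1$ and
$\GKdim R\ge2$. The following two cases therefore cover all possibilities.

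\medskip
\emph{Case 1: either $y$ exists, or $g$ exists and $\GKdim K_0(H)\otimes k\ge2$.}
Here Lemma \ref{lem5.2} applies. If $y$ exists, put $z=1$. Otherwise note that
conjugation by $g$ permutes the finite set $\Sigma\cup\Sigma^*$. By Lemma \ref{lem5.1},
some power $z\ne1$ of $g$ commutes with $C_Z$ for every $Z$ in this set.

Let $H_1$ be the subalgebra generated by $z^{\pm1}$ and the $C_Z$ with
$Z\in\Sigma\cup\Sigma^*$. It is an affine Hopf subalgebra in which $z$ is central. Since
$k\in\Sigma$, Lemma \ref{lem5.3} applies to $H_1$ with
$\zeta=\mu\mu^*(1+z+z^{-1})$. We claim that $H_1$ is pointed. This is clear if
$K_0(H_1)=\ZZ$. Otherwise $K_0(H_1)$ is commutative, and $H_1$ has a height $\lambda$
that is unbounded above.

Let $F$ be the finite set $\lambda(\Sigma)$. For every simple $H_1$-comodule $Z$,
\[
\lambda(Z)+\lambda^*(Z)=\lambda(Z\otimes Z^*)\in F .
\]
So $\lambda$ also takes negative values. Let $Z$ be a factor of a tight comodule, and
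take $Y$ as in Lemma \ref{lem4.2}. Then $Z\otimes Y^*$ is a subquotient of $(H,\ad)$, so
$\lambda(Z)+\lambda^*(Y)\in F$. Also $\lambda^*(Y)\in F$, because $\lambda(Y)=0$. Thus
$\lambda(Z)$, and with it $\lambda^*(Z)$, lies in a fixed finite set. Theorem
\ref{thm4.5} proves the claim.

The members of $\Sigma$ are therefore $1$-dimensional. For every simple $H$-comodule
$X$, the factors of $X\otimes X^*$ lie in $\Sigma$. So $H$ is pointed by \eqref{I3.2.1}.

\medskip
\emph{Case 2: $g$ exists and $\GKdim K_0(H)\otimes k<2$.}
By (F3), $K_0(H)\otimes k$ is commutative, and it is algebraic over $k[g^{\pm1}]$. Let $X$
be a simple comodule. Since $g$ commutes with $\chi_X$, it normalizes $C_X$. By Lemma
\ref{lem5.1}, some power $z\ne1$ of $g$ commutes with $C_X$. The automorphism $S^2$ fixes
$g$, so it permutes the roots of an equation for $\chi_X$ over $k[g^{\pm1}]$. Hence there
are only finitely many coalgebras $S^n(C_X)$. Together with $z^{\pm1}$ they generate an
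affine Hopf subalgebra $H_1$ in which $z$ is central. It suffices to show that $H_1$ is
pointed.

By (F5), $H_1$ is PI. So $Q(H_1)$ is finite dimensional over a finitely generated central
field, and all its subfields are finitely generated. In particular the fraction field of
$K_0(H_1)\otimes k$ is finite over $k(z)$. Thus $\langle z\rangle$ has finitely many
orbits on the simple $H_1$-comodules. Apply Lemma \ref{lem5.3} with $\zeta$ equal to
$1+z+z^{-1}$ plus a sum of orbit representatives. We get a height with $\lambda(z)=1$. It
takes both signs, and only finitely many simple comodules $Y_1,\dots,Y_l$ have height $0$.

Let $A$ be the bicomodule algebra that Section \ref{sec4} attaches to $H_1$. It is PI, and
it has countable dimension over an uncountable field. So its Jacobson radical is nil, and
its primitive ideals have finite codimension, by the theorems of Amitsur and Kaplansky
\cite[Chapters 9 and 13]{MR}. The image of $\chi_{Y_1}\cdots\chi_{Y_l}$ in $A$ is not
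nilpotent, since its powers are characters of comodules of height $0$. So some primitive
ideal $P$ contains none of the $\chi_{Y_i}$. Every nonzero sub-bicomodule of $A$ contains
the image of some $C_{Y_i}$. Hence $P$ contains no nonzero sub-bicomodule.

Let $I$ be the core of $P$ for the right coaction. It is prime by Lemma \ref{lem3.1}. The
core of $I$ for the left coaction is a sub-bicomodule of $P$, so it is zero. By Lemma
\ref{lem3.1} for $H_1^{\mathrm{cop}}$, the algebra $A$ is prime.

Suppose $I\ne0$. Then $A/I$ is a prime PI algebra of GK-dimension zero by (F4), so it is
finite dimensional. The left coaction embeds $A$ in $H_1\otimes(A/I)$, and this is a map
of right comodules for the coaction on $A/I$. So the right comodule $A$ has only finitely
many factors. By Lemma \ref{lem4.2}, only finitely many simple comodules occur in tight
right comodules. Theorem \ref{thm4.5} shows that $H_1$ is pointed.

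Suppose $I=0$. Then the right comodule $A$ embeds in $(A/P)\otimes H_1$, a finite direct
sum of copies of $H_1$. Its socle involves only $Y_1,\dots,Y_l$, so it is finite
dimensional. By the left-handed version of Lemma \ref{lem4.2}, only finitely many simple
comodules occur in tight left comodules. Theorem \ref{thm4.5} shows that
$H_1^{\mathrm{cop}}$ is pointed, and hence so is $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1} and Corollary \ref{cor0.2}]
Theorem \ref{thm0.1} follows from Theorems \ref{thm6.1} and \ref{thm2.1}. Its last
assertion uses Theorem \ref{thm1.2} and Example \ref{ex1.1}(c).

Part (a) of the corollary is Theorem \ref{thm2.1}. In (b), $H$ contains the coordinate
ring of a connected affine algebraic group of dimension one or two. Such a group is
solvable, so it has a nontrivial homomorphism to the multiplicative or the additive group.
Thus Theorem \ref{thm0.1} applies.

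In (c), the algebra $D(m,d,\xi)$ has GK-dimension one, so we would have $g\ne1$ or
$y\ne0$. Either way $H$ satisfies the hypothesis of Theorem \ref{thm0.1} and is pointed.
Quotients of pointed Hopf algebras are pointed, whereas $D(m,d,\xi)$ is not
\cite[Proposition 4.9]{WLD}.
\end{proof}

\begin{remark}
The hypothesis $\Omega'$ served in \cite{WZZ} to exclude four hypothetical Hopf domains
$N_5,N_7,N_{10},N_{21}$ \cite[Definition 4.4]{WZZ}. These do not exist. Each would have
nontrivial skew primitive elements $y_1,y_2$ of weights $x$ and $x^{n_2}$, with $n_2\le3$.
In Section \ref{sec2} we saw that $\gr H$ is a domain and that $\dim H(a,b)\le1$. So $y_2$
would be a scalar multiple of $y_1^{n_2}$ in $\gr H$. For $N_5$ and $N_7$ we have $n_2=1$,
but $x$ acts on $y_1$ and $y_2$ by different eigenvalues. For $N_{10}$ and $N_{21}$, $x$
acts on $y_1$ by a root of unity of order greater than $n_2>1$, so $y_1^{n_2}$ is not skew
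primitive.
\end{remark}

By Theorems \ref{thm0.1} and \ref{thm1.2}, the list of affine Hopf domains of GK-dimension
two is complete exactly when the following question has a negative answer.

\begin{question}\label{que6.3}
Is there an affine Hopf domain of GK-dimension two whose only grouplike element is $1$ and
whose only primitive element is $0$?
\end{question}

\begin{thebibliography}{WZZ2}

\bibitem[BC]{BC} K.A. Brown and M. Couto, \emph{Affine commutative-by-finite Hopf
algebras}, J. Algebra \textbf{573} (2021); arXiv:1907.10527.

\bibitem[BZ]{BZ} K.A. Brown and J.J. Zhang, \emph{Survey on Hopf algebras of GK-dimension
1 and 2}, arXiv:2003.14251.

\bibitem[CM]{CM} W. Chin and S. Montgomery, \emph{Basic coalgebras}, in: Modular
Interfaces, AMS/IP Stud. Adv. Math. \textbf{4}, 1997, 41--47.

\bibitem[DC]{DC} K. De Commer, \emph{On projective representations for compact quantum
groups}, J. Funct. Anal. \textbf{260} (2011), 3596--3644.

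\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor
Categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[GZ]{GZ} K.R. Goodearl and J.J. Zhang, \emph{Noetherian Hopf algebra domains of
Gelfand-Kirillov dimension two}, J. Algebra \textbf{324} (2010), 3131--3168;
arXiv:0905.0621.

\bibitem[Kn]{Kn} F. Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe
invariant sind}, Math. Ann. \textbf{295} (1993), 333--363.

\bibitem[KL]{KL} G.R. Krause and T.H. Lenagan, \emph{Growth of Algebras and
Gelfand-Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem[LNY]{LNY} M. Lorenz, B. Nguyen and R. Yammine, \emph{Actions of cocommutative
Hopf algebras}, arXiv:1907.06958.

\bibitem[Ma]{Ma} G.A. Margulis, \emph{Positive harmonic functions on nilpotent groups},
Soviet Math. Dokl. \textbf{7} (1966), 241--244.

\bibitem[MR]{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian Rings},
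revised edition, Amer. Math. Soc., 2001.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS
\textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Po]{Po} V.L. Popov, \emph{Contraction of the actions of reductive algebraic
groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[Sk]{Sk} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf
algebra}, J. Algebra \textbf{306} (2006), 622--633.

\bibitem[SSW]{SSW} L.W. Small, J.T. Stafford and R.B. Warfield, Jr., \emph{Affine algebras
of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97}
(1985), 407--414.

\bibitem[SW]{SW} L.W. Small and R.B. Warfield, Jr., \emph{Prime affine algebras of
Gelfand-Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

\bibitem[SmZ]{SmZ} S.P. Smith and J.J. Zhang, \emph{A remark on Gelfand-Kirillov
dimension}, Proc. Amer. Math. Soc. \textbf{126} (1998), 349--352.

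\bibitem[WZZ]{WZZ} D.-G. Wang, J.J. Zhang and G. Zhuang, \emph{Hopf algebras of
GK-dimension two with vanishing Ext-group}, J. Algebra \textbf{388} (2013), 219--247;
arXiv:1105.0033. Numbering refers to the arXiv version.

\bibitem[WZZ2]{WZZ2} D.-G. Wang, J.J. Zhang and G. Zhuang, \emph{Primitive cohomology of
Hopf algebras}, J. Algebra \textbf{464} (2016), 36--96; arXiv:1411.4672.

\bibitem[WLD]{WLD} J. Wu, G. Liu and N. Ding, \emph{Classification of affine prime regular
Hopf algebras of GK-dimension one}, Adv. Math. \textbf{296} (2016), 1--54;
arXiv:1410.7497.

\end{thebibliography}

\end{document}
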